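\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\E}{\mathcal E}
\newcommand{\G}{\mathcal G}
\newenvironment{pf}{\noindent{\sc Proof}.\enspace}{\rule{2mm}{2mm}\medskip}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}

\begin{document}

\title[First eigenfunctions of the $p$--Laplacian as $p\to1$]{First eigenfunctions of the $p$--Laplacian as $p\to1$:\\ failure of convergence and selection of Cheeger sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
As $p\to1$, the first Dirichlet eigenfunctions of the $p$--Laplacian converge along subsequences to first eigenfunctions of the $1$--Laplacian. We prove that the whole family need not converge and that its cluster points need not be multiples of characteristic functions. In every dimension $N\ge2$ we construct smooth star--shaped domains whose normalized first eigenfunctions of the $1$--Laplacian form a simplex of arbitrary dimension, every point of which is a cluster point. On the other hand, when the Cheeger sets are nondegenerate, we find the second term in the expansion of the first eigenvalue and show that only the Cheeger sets with the least proportion of contact with the boundary are selected. The expansion holds, in particular, for all convex polytopes and all analytic convex bodies.
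\end{abstract}

\maketitle

\section{Introduction}
We study the behaviour, as $p\to1$, of the first eigenvalue $\lambda_p=\lambda_p(\Omega)$ and the first eigenfunction $u_p$ of the problem
\begin{equation}\label{eig}
\left\{\begin{array}{ll}
-\Delta_pu=\lambda\,u^{p-1}&\hbox{in }\Omega\,,\\[1mm]
u=0&\hbox{on }\partial\Omega\,.
\end{array}\right.
\end{equation}
Here $\Omega\subset\R^N$, $N\ge2$, is a bounded Lipschitz domain, and $u_p>0$ is normalized by $\int_\Omega u_p=1$. The limit problem involves the $1$--Laplacian, whose first eigenvalue is the Cheeger constant
\[
h=h(\Omega)=\min\Big\{\frac{P(E)}{|E|}:\ E\subset\Omega,\ |E|>0\Big\}\,.
\]
The minimizers are the Cheeger sets of $\Omega$; see \cite{P} for a survey.

Kawohl and Fridman \cite{KF} proved that $\lambda_p\to h$ and that subsequences of $(u_p)$ converge to functions whose superlevel sets are Cheeger sets. Hence $u_p\to\chi_C/|C|$ if there is only one Cheeger set $C$. This is the case for convex domains, by Kawohl and Lachand--Robert \cite{KL}, Caselles, Chambolle and Novaga \cite{CCN1} and Alter and Caselles \cite{AC}, and it can always be achieved by a small perturbation of the domain \cite{CCN2}. For weighted problems, Buttazzo, Carlier and Comte \cite{BCC} showed that a $p$--Laplacian approximation need not select the maximal Cheeger set, and they pointed out the role of the entropy of $|\nabla u|$. The asymptotics of $\lambda_p$ on a ball were studied by Benedikt and Dr\'abek \cite{BD}. Weighted and Neumann versions of the passage to the limit have recently been treated in \cite{BSS} and \cite{MSS}.

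For domains with several Cheeger sets the following questions have, to our knowledge, remained open since \cite{KF}.
\begin{enumerate}[$(a)$]
\item Does $u_p$ have a limit as $p\to1$?
\item Is every cluster point a multiple of a characteristic function?
\item Which Cheeger sets appear in the limit?
\end{enumerate}

Our main result, Theorem \ref{main}, answers $(a)$ and $(b)$ in the negative, even for smooth star--shaped domains. For every $N\ge2$ and $m\ge2$ we find such a domain, with disjoint Cheeger sets $C_1,\dots,C_m$, for which the cluster points of $(u_p)$ are \emph{all} the convex combinations of the functions $\chi_{C_i}/|C_i|$.

Concerning $(c)$, Theorem \ref{select} shows that if the Cheeger sets are nondegenerate, then
\begin{equation}\label{expansion}
\lambda_p=h+\big(\min_C\kappa(C)+o(1)\big)(p-1)\log\frac1{p-1}\,,
\end{equation}
where $C$ ranges over the Cheeger sets and
\[
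\kappa(C)=\frac{P(C)+P(C;\partial\Omega)}{2|C|}\,.
\]
Moreover, only minimizers of $\kappa$ occur as superlevel sets of a cluster point. In Theorem \ref{convex} we verify the hypothesis for a wide class of convex bodies, by means of a quantitative version of the uniqueness theorem of \cite{AC}.

One estimate in the proof of the main result uses test functions like those of De Cicco, Giachetti and Segura de Le\'on \cite[Section 4]{DGS}. They let $p\to1$ in a $p$--Laplacian problem with a singular lower order term, testing with nondecreasing functions of the solution which vanish at the singularity. By making these functions steeper and steeper, they control the perimeter of a level set of the limit. Problem \eqref{eig} has no singular term, but $v=(u_p/\|u_p\|_\infty)^{p-1}$ solves
\begin{equation}\label{sing}
-\Delta_pv=(2-p)\frac{|\nabla v|^p}{v}+\lambda_p\big((p-1)v\big)^{p-1}\,.
\end{equation}
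Applied to \eqref{sing}, a similar choice of test functions shows that $v$ can approach $1$ only near the Cheeger sets. Thus $u_p$ is exponentially small away from them.

We then make dents in a domain with $m$ equal lobes, without touching its Cheeger sets. A dent which is close enough to a Cheeger set, however shallow it is, outweighs all the previous ones as $p\to1$. This is analogous to the instability of semiclassical double wells found by Jona--Lasinio, Martinelli and Scoppola \cite{JMS}; see also Simon \cite{S}. The substitution $-\log v$ is due to Moser \cite{Mo}, and the power $u_p^{p-1}$ also appears in the radial analysis of \cite{A}.

Section 2 collects some auxiliary facts, and Section 3 contains the estimates derived from \eqref{sing}. The domains without convergence are constructed in Section 4. Section 5 proves the expansion and the selection principle, which are illustrated by planar examples in Section 6.

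\section{Preliminaries}

We always write $\eps=p-1$ and assume that $\eps$ is small. Domains are bounded, open and connected, and functions in $W^{1,p}_0$ are extended by zero. Integrals without a domain are taken over $\R^N$. We denote by $P(E)$ the perimeter of $E$ in $\R^N$ and set $P(E;A)=|D\chi_E|(A)$. The mean curvature $H_D$ of $\partial D$ is the sum of the principal curvatures, positive for balls. The letter $M$ stands for constants independent of $p$.

\subsection{Cheeger sets}
For $E\subset\Omega$ let $\delta(E)=P(E)-h|E|\ge0$. If $u\in BV(\R^N)$ is nonnegative and vanishes outside $\Omega$, the coarea formula gives
\begin{equation}\label{coarea}
\int|Du|-h\int u=\int_0^\infty\delta(\{u>t\})\,dt\,.
\end{equation}
Let $\E(\Omega)$ be the set of such functions with $\int u=1$ and $\int|Du|=h$. These are the normalized first eigenfunctions of the $1$--Laplacian, and each of their superlevel sets is either null or a Cheeger set.

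We shall use the following known results. On a domain, $\lambda_p$ is simple and $u_p$ is bounded, continuous and positive \cite{L}. On a Lipschitz domain, $\lambda_p\to h$ \cite{KF}. A convex domain has exactly one Cheeger set, which is convex and of class $C^{1,1}$ \cite{AC}.

Let $0\le g\le2h$ be measurable. We call $E\subset\Omega$ a \emph{local minimizer with potential $g$} if, for some $\eta>0$,
\[
P(E)-\int_Eg\le P(F)-\int_Fg\qquad\hbox{whenever }F\subset\Omega,\ |E\triangle F|\le\eta\,.
\]
Cheeger sets are local minimizers with $g=h$ and any $\eta$. We represent $E$ by the open set of points $x$ such that $|B_r(x)\setminus E|=0$ for some $r>0$. By the density estimates below, this changes $E$ only by a null set. The next facts are classical (cf. \cite[Chapter 21]{Ma}).

\begin{Proposition}\label{gmt}
Let $\Omega$ be a Lipschitz domain and let $E$ be a local minimizer with potential $g$. There are $c_N>0$, depending only on $N$, and $r_0>0$, depending only on $N$, $\eta$ and an upper bound for $h$, such that:
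\begin{enumerate}[$(a)$]
\item If $r\le r_0$, then $|E\cap B_r(x)|\ge c_Nr^N$ for $x\in\overline E$, and $|B_r(x)\setminus E|\ge c_Nr^N$ for $x\notin E$ with $B_r(x)\subset\Omega$.
\item Let $D$ be an open set of class $C^2$ near $x\in\partial D\cap\partial E$. If $E\subset D$ near $x$, then $H_D(x)\le\sup g$. If $D\subset E$ near $x$ and $x\in\Omega$, then $H_D(x)\ge\inf g$.
\end{enumerate}
\end{Proposition}

\begin{pf}
Let $y(r)=|E\cap B_r(x)|$. Comparison with $E\setminus B_r(x)$ gives $P(E\cap B_r(x))\le2y'(r)+2hy(r)$ for a.e. small $r$, and the first estimate follows from the isoperimetric inequality. For the second one, compare with $E\cup B_r(x)$.

Suppose that $E\subset D$ near $x$ and $H_D(x)>\sup g$. After bending $\partial D$ slightly, we may assume that $x$ is an isolated contact point. The translates of $\partial D$ along its normal at $x$ foliate a neighbourhood of $x$, and their outer unit normal $X$ satisfies $\Div X>\sup g$. A nearby translate cuts from $E$ a small cap $S$ of positive measure. The divergence theorem gives $P(E)-P(E\setminus S)\ge\int_S\Div X>\int_Sg$, a contradiction. The last assertion is proved in the same way, by adding a cap.
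\end{pf}

\begin{remark}\label{haus}\rm
Suppose that local minimizers $E_n$, with a common $\eta$, converge in measure to a Cheeger set $C$. By $(a)$, they eventually contain any given compact subset of $C$ and lie in any given neighbourhood of $\overline C$.
\end{remark}

\subsection{A uniform De Giorgi lemma}

\begin{Proposition}\label{dg}
Let $D$ be open, let $p=p_n\to1$, and let $0\le V_n\in W^{1,p}_{\rm loc}(D)$ satisfy
\begin{equation}\label{cacc}
\int|\nabla(V_n-l)^+|^p\varphi^p\le M\int_{\{V_n>l\}}\big(1+(V_n-l)^p\big)\big(\varphi^p+|\nabla\varphi|^p\big)
\end{equation}
for all $l\ge0$ and $0\le\varphi\in C_0^\infty(D)$. If $\int_DV_n^p\to0$, then $V_n\to0$ in $L^\infty_{\rm loc}(D)$.
\end{Proposition}

\begin{pf}
The Sobolev inequality in $W^{1,1}$, applied to $|f|^p$, gives
\[
\int|f|^p\le M\,|\{f\ne0\}|^{p/N}\int|\nabla f|^p
\]
for compactly supported $f$ and $p\le2$. Fix $l>0$ and a ball $B_{2r}\subset\!\subset D$, and set
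\[
r_j=r(1+2^{-j})\,,\qquad l_j=l(1-2^{-j})\,,\qquad Y_j=\int_{B_{r_j}}\big((V_n-l_j)^+\big)^p\,.
\]
Then $|B_{r_j}\cap\{V_n>l_{j+1}\}|\le M4^jY_j$. Take $f=\varphi(V_n-l_{j+1})^+$, where $\varphi$ is a cut--off function between $B_{r_{j+1}}$ and $B_{r_j}$. By \eqref{cacc}, $Y_{j+1}\le M64^jY_j^{1+1/N}$ with $M$ independent of $n$. For large $n$ the term $Y_0$ is so small that $Y_j\to0$, that is, $V_n\le l$ in $B_r$.
\end{pf}

\section{Estimates for the $p$--Laplacian problems}

In this section $\Omega_0$ is a Lipschitz domain, $h=h(\Omega_0)$, and $\Sigma$ is the closure of the union of its Cheeger sets. We consider exponents $p=p_n\to1$ and domains $\Omega_n$ such that
\begin{equation}\label{seq}
\Omega_n\subset\Omega_0\,,\qquad\lambda_n:=\lambda_{p_n}(\Omega_n)\to h\,.
\end{equation}
Let $u_n$ be the corresponding normalized eigenfunctions, and set
\[
U_n=\frac{u_n}{\|u_n\|_\infty}\,,\qquad v_n=U_n^\eps\,.
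\]
The Caccioppoli inequalities below follow from $pa^{p-1}b\le\eps a^p+b^p$, so their constants do not depend on $n$.

\begin{Proposition}\label{comp}
The sequence $(u_n)$ is bounded in $L^\infty$ and relatively compact in $L^1$. Its cluster points belong to $\E(\Omega_0)$.
\end{Proposition}

\begin{pf}
Testing with $(U_n-l)^+\varphi^p$ shows that $U_n$ satisfies \eqref{cacc} in $\R^N$. If $\|u_n\|_\infty\to\infty$ along a subsequence, then $\int U_n^p\to0$, and Proposition \ref{dg} contradicts $\sup U_n=1$. Hence
\[
\int|\nabla u_n|\le\int|\nabla u_n|^p+\eps|\Omega_0|\le\lambda_n\|u_n\|_\infty^\eps+\eps|\Omega_0|\to h\,.
\]
We conclude by compactness and lower semicontinuity in $BV$.
\end{pf}

\begin{Theorem}\label{expo}
$(a)$ If $S\subset\R^N\setminus\Sigma$ is compact, then $\limsup_n\sup_Sv_n<1$.

$(b)$ Let $B$ be a ball contained in every $\Omega_n$. If $u_n\to u$ in $L^1$ and $u>0$ a.e. in $B$, then $v_n\to1$ locally uniformly in $B$.
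\end{Theorem}

\begin{pf}
$(a)$ Suppose that $\sup_Sv_n\to1$ along a subsequence. Define $k_n\to1$ and $V_n$ by
\[
1-k_n=2\big(1-\sup_Sv_n\big)+\eps\,,\qquad V_n=\frac{(v_n-k_n)^+}{1-k_n}\,.
\]
Then $0\le V_n\le1$ and $\sup_SV_n\ge\frac12$. Moreover $V_n\in W_0^{1,p}(\Omega_n)$, since it is a Lipschitz function of $u_n$ vanishing at zero. The divergence form of \eqref{sing} is
\[
-\Div\big(\eps^{-\eps}v_n^{1-\eps}|\nabla v_n|^{p-2}\nabla v_n\big)=\lambda_nv_n\,.
\]
Thus, for every $\psi\in W_0^{1,p}(\Omega_n)$ which vanishes on $\{V_n=0\}$,
\begin{equation}\label{ren}
\int a_n|\nabla V_n|^{p-2}\nabla V_n\cdot\nabla\psi=\lambda_n\int v_n\psi\,,\qquad a_n=\Big(\frac{1-k_n}\eps\Big)^\eps v_n^{1-\eps}\,.
\end{equation}
Since $\eps\le1-k_n\to0$, we have $a_n\to1$ uniformly on $\{V_n>0\}$. The choice $\psi=V_n$ gives
\[
\int|\nabla V_n|\le\int|\nabla V_n|^p+\eps|\Omega_0|\le h\int V_n+o(1)\,.
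\]
So a subsequence converges in $L^1$ to some $V$ with $\int|DV|\le h\int V$. By \eqref{coarea}, $V=0$ a.e. outside $\Sigma$. The choice $\psi=(V_n-l)^+\varphi^p$ in \eqref{ren} gives \eqref{cacc}. By Proposition \ref{dg} with $D=\R^N\setminus\Sigma$, we obtain $\sup_SV_n\to0$, a contradiction.

$(b)$ The functions $w_n=-\log v_n\ge0$ tend to zero in measure on $B$ and solve
\[
\Delta_pw_n=|\nabla w_n|^p+\lambda_n\eps^\eps\qquad\hbox{in }B\,.
\]
Testing with $\varphi^p$ gives $\int|\nabla w_n|^p\varphi^p\le M\int|\nabla\varphi|^p$. By the Sobolev--Poincar\'e inequality, $(w_n)$ is bounded in $L^{N/(N-1)}(B')$ for every ball $B'\subset\!\subset B$. Hence $\int_{B'}w_n^p\to0$. Since $\Delta_pw_n\ge0$, these functions satisfy \eqref{cacc}, and Proposition \ref{dg} applies.
\end{pf}

The next estimate bounds from below the energy which is gained by filling in a dent.

\begin{Proposition}\label{gain}
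Let $1<p<N$ and let $B_r\subset\!\subset B_R$ be concentric balls in an open set $A$. Let $0\le f\in W_0^{1,p}(A)$ satisfy $f\ge\tau>0$ in $B_r$, and set $Z=B_R\cap\{f=0\}$. Then there is $\tilde f\in W_0^{1,p}(A)$ such that $\tilde f\ge f$ and
\[
\int|\nabla f|^p-\int|\nabla\tilde f|^p\ge\eps\,|Z|\Big[\frac{\tau\beta}R\Big(\frac rR\Big)^\beta\Big]^p,\qquad\beta=\frac{N-p}\eps\,.
\]
\end{Proposition}

\begin{pf}
Place the centre at the origin. Let $b=\tau$ in $B_r$, $b=0$ outside $B_R$, and
\[
b(x)=\tau\,\frac{|x|^{-\beta}-R^{-\beta}}{r^{-\beta}-R^{-\beta}}\qquad\hbox{for }r\le|x|\le R\,.
\]
Set $\tilde f=\max\{f,b\}$. In the annulus $b$ is $p$--harmonic and $(b-f)^+$ has zero boundary values. Therefore the difference of the energies equals
\[
\int_{\{b>f\}}\Big(|\nabla f|^p-|\nabla b|^p-p|\nabla b|^{p-2}\nabla b\cdot\nabla(f-b)\Big)\,.
\]
The integrand is nonnegative by convexity, and it equals $\eps|\nabla b|^p$ a.e. in $Z$. Finally, $|\nabla b|\ge\tau\beta r^\beta R^{-\beta-1}$ in the annulus.
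\end{pf}

\section{Main result}

By a \emph{smooth star--shaped domain} we mean a set
\[
\Omega=\{t\xi:\ \xi\in S^{N-1},\ 0\le t<\rho(\xi)\}\,,
\]
whose radial function $\rho$ is positive and of class $C^\infty$. We denote by $\Delta$ the simplex of all $a\in[0,1]^m$ with $\sum_ia_i=1$.

\begin{Theorem}\label{main}
Let $N\ge2$ and $m\ge2$. There is a smooth star--shaped domain $\Omega\subset\R^N$, with congruent convex Cheeger sets $C_1,\dots,C_m$ having disjoint closures, such that
\begin{equation}\label{simplex}
\E(\Omega)=\{e_a:\ a\in\Delta\}\,,\qquad e_a=\sum_{i=1}^ma_i\frac{\chi_{C_i}}{|C_i|}\,,
\end{equation}
and every element of $\E(\Omega)$ is the $L^1$--limit of $u_{p_n}$ for some sequence $p_n\to1$.

In particular, $u_p$ has no limit as $p\to1$, and it has cluster points which are not multiples of characteristic functions.
\end{Theorem}

\begin{pf}
We obtain $\Omega$ by making infinitely many dents in a domain with $m$ equal lobes.

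\medskip
{\sl Step 1. The initial domain.}

Choose rotations $O_1=I,O_2,\dots,O_m$ and a closed circular cone $\Gamma$, with vertex $0$ and unit axis $e$, such that the cones $O_i\Gamma$ meet only at $0$ and $m|\Gamma\cap B_1|<c_N/2$. Let $K\subset\Gamma$ be a convex domain which coincides with the interior of $\Gamma$ near $0$ and is smooth elsewhere.

For small $s>0$ the sets $K_i=O_i(K-se)$ contain the origin. There is $M_0\ge1$, independent of $s$, such that outside $\overline B_{M_0s}$ they are smooth and have disjoint closures. Hence the radial function $\tilde\rho$ of their union is continuous, and it is smooth where $\tilde\rho>M_0s$. Take a smooth nondecreasing function $\theta(t)\ge t$ which is constant for $t\le2M_0s$ and equals $t$ for $t\ge3M_0s$. Then $\rho_0=\theta(\tilde\rho)$ defines a smooth star--shaped domain $\Omega_0$, and
\[
\bigcup_iK_i\subset\Omega_0\subset B_{3M_0s}\cup\bigcup_iK_i\,.
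\]

Since $h=h(\Omega_0)\le h(K)$, Proposition \ref{gmt} applies to the Cheeger sets of $\Omega_0$ with $r_0$ independent of $s$. Fix $s$ so small that $|\Omega_0\cap B_{r_0}(x)|<c_Nr_0^N$ for $|x|\le4M_0s$. The closure of a Cheeger set of $\Omega_0$ then misses $\overline B_{4M_0s}$. Such a set splits into separated pieces contained in the $K_i$, and each nonempty piece is again a Cheeger set.

It follows that $h=h(K)$ and that the Cheeger sets of $\Omega_0$ are the nonempty unions of the sets $C_i$, where $C_i=O_iC_1$ is the Cheeger set of $K_i$. So $\Sigma=\bigcup_i\overline C_i$, and $\Omega_0$ coincides with $K_i$ near $\overline C_i$.

Call a smooth star--shaped domain \emph{admissible} if it contains every $C_i$ and is contained in $\Omega_0$. Every admissible domain has Cheeger constant $h$ and satisfies \eqref{simplex}.

\medskip
{\sl Step 2. Exponential localization.}

For admissible $\Omega$ we have $\lambda_p(\Omega_0)\le\lambda_p(\Omega)\le\lambda_p(C_1)$, and both bounds tend to $h$. Thus \eqref{seq} holds for any $p_n\to1$ and any admissible domains $\Omega_n$.

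We claim that for every open set $W\supset\Sigma$ there are $c>0$ and $p_0>1$ such that
\begin{equation}\label{loc}
\int_{\R^N\setminus W}\big(u_p^p+|\nabla u_p|^p\big)\le e^{-c/\eps}
\end{equation}
for all $p<p_0$ and all admissible domains. Take an open set $W'$ with $\Sigma\subset W'\subset\!\subset W$. Since Proposition \ref{comp} and Theorem \ref{expo} $(a)$ hold for arbitrary sequences, there is $c>0$ such that $u_p\le Me^{-2c/\eps}$ outside $W'$, uniformly over admissible domains and $p$ close to $1$. Now test \eqref{eig} with $u_p\varphi^p$, where $\varphi=0$ in $W'$ and $\varphi=1$ outside $W$. This gives \eqref{loc}.

\medskip
{\sl Step 3. A family of dents.}

Let $\Omega$ be an admissible domain, with radial function $\rho$, which coincides with $\Omega_0$ near $\Sigma$. Choose open sets $\overline C_1\subset U'\subset\!\subset U$ such that the sets $O_iU$ are disjoint and
\[
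\Omega\cap O_iU=O_iA\,,\qquad A=K_1\cap U\,.
\]
Let $c$ be given by Step 2 for $W=\bigcup_iO_iU'$. Note that $c$ is fixed before the dents are chosen.

The closed set $\overline C_1\cap\partial\Omega$ is nonempty, for otherwise a dilation of $C_1$ would lower its Cheeger ratio. It is a proper subset of the connected set $\partial\Omega$, so it contains a limit $x_0$ of points of $\partial\Omega\setminus\Sigma$. Fix $R>0$ so small that the ball of radius $R$ internally tangent to $\partial\Omega$ at $x_0$ lies in the $C^{1,1}$ set $C_1$, and the corresponding balls at nearby points of $\partial\Omega$ lie in $A\cap U'$. Fix $r<R$ with
\begin{equation}\label{ratio}
(N-1)\log\frac Rr<\frac c2\,.
\end{equation}
Choose $x_1\in U'\cap\partial\Omega\setminus\Sigma$ so close to $x_0$ that its tangent ball $B_R(y)$ satisfies
\[
\overline B_r(y)\subset C_1\,,\qquad B_R(y)\subset A\cap U'\,.
\]

Let $0\le\phi\in C^\infty(S^{N-1})$ be positive at $x_1/|x_1|$. We take its support and its size so small that replacing $\rho$ by $\rho-\phi$ changes $\Omega$ only in a compact subset of $U'\setminus\Sigma$. Any given $C^k$--norm of $\phi$ may be taken arbitrarily small. The removed set meets $B_R(y)$ in a set of measure $z>0$.

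For $b\in\Delta$ let $\Omega^b$ be the domain with radial function
\[
\rho-\sum_{i=1}^m\Big(1-\frac{b_i}{\max_jb_j}\Big)\,\phi\circ O_i^{-1}\,.
\]
It is admissible and coincides with $\Omega_0$ near $\Sigma$. At least one lobe receives no dent, so
\begin{equation}\label{Lam}
\lambda_p(\Omega^b)\le\Lambda_p:=\inf_{0\ne f\in W_0^{1,p}(A)}\frac{\int|\nabla f|^p}{\int|f|^p}\le\lambda_p(C_1)\,.
\end{equation}
Let $u_p^b$ be the normalized eigenfunction of $\Omega^b$, and let $\pi^p(b)\in\Delta$ have components proportional to $\int_{C_i}u_p^b$. By Proposition \ref{comp},
\begin{equation}\label{near}
\sup_{b\in\Delta}\|u_p^b-e_{\pi^p(b)}\|_1\to0\qquad\hbox{as }p\to1\,.
\end{equation}

\medskip
{\sl Step 4. A fully dented lobe loses its mass: for every $i$,}
\begin{equation}\label{face}
\sup\{\pi_i^p(b):\ b\in\Delta,\ b_i=0\}\to0\qquad\hbox{as }p\to1\,.
\end{equation}

Otherwise there are $p=p_n\to1$ and $b^n\in\Delta$, with $b_i^n=0$, such that $u_n=u_p^{b^n}$ converges to some $e_a$ with $a_i>0$. Take cut--off functions $\zeta_j\in C_0^\infty(O_jU)$ equal to $1$ in $O_jU'$, and set
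\[
J(f)=\int|\nabla f|^p-\Lambda_p\int|f|^p\,.
\]
This functional is nonnegative on each space $W_0^{1,p}(O_jA)$, whereas $J(u_n)\le0$ by \eqref{Lam}. Hence \eqref{loc} yields
\begin{equation}\label{up}
J(\zeta_iu_n)\le\sum_jJ(\zeta_ju_n)\le J(u_n)+Me^{-c/\eps}\le Me^{-c/\eps}\,.
\end{equation}

By Theorem \ref{expo} $(b)$, $u_n\ge\tau_n$ in $O_iB_r(y)$, where $\tau_n^\eps\to1$. Moreover $u_n$ vanishes on a subset of $O_iB_R(y)$ of measure $z$. Apply Proposition \ref{gain} to $f=\zeta_iu_n$ in $O_iA$. Since $J(\tilde f)\ge0$ and $\tilde f\ge f$, we get
\[
J(\zeta_iu_n)\ge\eps z\Big[\frac{\tau_n\beta}R\Big(\frac rR\Big)^\beta\Big]^p=\exp\Big(-\frac{(N-1)\log(R/r)+o(1)}\eps\Big)\,.
\]
In view of \eqref{ratio}, this contradicts \eqref{up}.

\medskip
{\sl Step 5. Every distribution of mass can be approached.}

For fixed $p$, the eigenfunction of a smooth star--shaped domain depends continuously in $L^1$ on the radial function, with respect to uniform convergence. Indeed, the eigenvalues converge by comparison with dilated domains. So every weak limit of the eigenfunctions is a first eigenfunction of the limit domain, and the latter is unique. In particular $\pi^p:\Delta\to\Delta$ is continuous.

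Let $a\in\Delta$ and $0<\sigma<1/m$. Fix $p<1+\sigma$ such that the suprema in \eqref{near} and \eqref{face} are less than $\sigma$. The formula
\[
\tilde\pi_i(b)=\frac{(\pi_i^p(b)-\sigma)^+}{\sum_j(\pi_j^p(b)-\sigma)^+}
\]
defines a continuous map of $\Delta$ which sends every face into itself. Such a map is onto, by a standard consequence of Brouwer's theorem. Choose $b$ with $\tilde\pi(b)=a$. Then $\sum_i|\pi_i^p(b)-a_i|\le2m\sigma$, and so
\[
\|u_p^b-e_a\|_1<(2m+1)\sigma\,.
\]

\medskip
{\sl Step 6. Conclusion.}

Let $(a^n)$ be a sequence in $\Delta$, every tail of which is dense. Starting from $\Omega_0$ and applying Steps 3--5 repeatedly, we find admissible domains $\Omega_n$, which coincide with $\Omega_0$ near $\Sigma$, and exponents $p_n<1+\frac1n$ such that
\begin{equation}\label{target}
\|u_{p_n}-e_{a^n}\|_1<\frac1n
\end{equation}
holds for the eigenfunction of $\Omega_n$. By continuity, \eqref{target} persists for all smooth radial functions within some uniform distance $d_n>0$ of the radial function $\rho_n$ of $\Omega_n$. Set $d_0=\frac12\min\rho_0$. Since the dents can be arbitrarily small, we may require at stage $n$ that
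\[
\|\rho_n-\rho_{n-1}\|_{C^n}\le2^{-n}\min\{d_0,\dots,d_{n-1}\}\,.
\]
Then $\rho_n$ converges in $C^\infty$ to the radial function of an admissible domain $\Omega$, whose eigenfunctions satisfy \eqref{target} for all $n$.
\end{pf}

\begin{remark}\rm
Star--shapedness cannot be strengthened to convexity, by \cite{AC}. Our construction does not produce analytic boundaries, and we do not know whether convergence can fail in that class.
\end{remark}

\section{The case of nondegenerate Cheeger sets}

In this section $\Omega$ is a Lipschitz domain and $L=\eps\log(1/\eps)$. We begin with an upper bound which needs no further assumption.

\begin{Proposition}\label{upper}
For every Cheeger set $C$ of $\Omega$ we have $\lambda_p\le h+(\kappa(C)+o(1))L$.
\end{Proposition}

\begin{pf}
Since $\Omega$ is Lipschitz, there is a field $X\in C_0^\infty(\R^N;\R^N)$ such that $x+\eps(X(x)+y)\notin\Omega$ whenever $x\notin\Omega$, $|y|\le1$ and $\eps$ is small. It is obtained by patching large multiples of the outward directions of the boundary charts. Let $W\subset\!\subset\Omega$ be open and let $0\le\varphi\in C_0^\infty(\Omega)$ equal $1$ on $W$. With an even mollifier $j$ supported in $B_1$, define
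\[
\Phi_y(x)=x+\eps X(x)+\big(\eps+\sqrt\eps\,\varphi(x)\big)y\,,\qquad w(x)=\int\chi_C(\Phi_y(x))j(y)\,dy\,.
\]
Then $w$ is smooth, vanishes outside $\Omega$, tends to $\chi_C$ in $L^1$, and satisfies $|\nabla w|\le M/(\eps+\sqrt\eps\,\varphi)$.

We have $\Phi_y^{-1}={\rm id}-\sqrt\eps\,\varphi y+O(\eps)$ in $C^1$. So the terms of order $\sqrt\eps$ in the perimeter and the volume of $\Phi_y^{-1}(C)$ are linear in $y$, and they disappear on averaging. Therefore
\[
\int|\nabla w|\le P(C)+M\eps\,,\qquad\int w^p\ge\int w-\eps|\Omega|\ge|C|-M\eps\,.
\]
Moreover $|\nabla w|^\eps\le1+L+M\eps$ everywhere and $|\nabla w|^\eps\le1+\frac L2+M\eps$ in $W$. Since $\liminf\int_W|\nabla w|\ge P(C;W)$, it follows that
\[
\int|\nabla w|^p\le P(C)+L\Big(P(C)-\frac12P(C;W)+o(1)\Big)\,.
\]
Insert $w$ in the Rayleigh quotient and let $W$ increase to $\Omega$.
\end{pf}

\begin{Definition}\label{nondeg}
A Cheeger set $C$ of $\Omega$ is \textbf{nondegenerate} if
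\begin{enumerate}[$(a)$]
\item there are $c,\eta>0$ such that $\delta(E)\ge c|E\triangle C|^2$ for all $E\subset\Omega$ with $|E\triangle C|\le\eta$;
\item $\mathcal H^{N-1}$--almost every point of $\partial C\cap\partial\Omega$ has a neighbourhood in which $C$ coincides with $\Omega$ and $\partial\Omega$ is of class $C^2$, with $H_\Omega<h$.
\end{enumerate}
\end{Definition}

Near the points in $(b)$ the deficit grows linearly.

\begin{Proposition}\label{linear}
Let $C$ be nondegenerate and let $x_0$ be a point as in Definition \ref{nondeg} $(b)$. There are a ball $B$ centred at $x_0$ and $\tau>0$ such that
\[
\delta(E)\ge\tau|(B\cap\Omega)\setminus E|\qquad\hbox{for all }E\subset\Omega\hbox{ with }|E\triangle C|\le\eta\,.
\]
\end{Proposition}

\begin{pf}
Choose coordinates centred at $x_0$ and a cylinder $Q=\{|x'|\le r,\ |x_N|\le r\}$ in which both $C$ and $\Omega$ equal $\{x_N<\psi(x')\}$, with $|\psi|<r/4$ and $H_\Omega<h$. Let $0\le\gamma<r/4$ be smooth, zero for $|x'|\le r/2$ and positive for $|x'|=r$. We take it so small in $C^2$ that the graph of $\psi-\gamma$ has mean curvature less than $h-\tau_0$, for some $\tau_0>0$. Set $B=B_{r/2}$.

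Let $E_\tau$ minimize $\delta(E)-\tau|(B\cap\Omega)\setminus E|$ among the sets in the statement. Then $\delta(E_\tau)\le\tau\eta$, so $E_\tau\to C$ as $\tau\to0$. Hence, for small $\tau<\tau_0$, $E_\tau$ is a local minimizer with potential $h-\tau\chi_B$. Consider the compact sets
\[
D_t=\{x\in Q:\ x_N\le\psi(x')-\gamma(x')-t\}\,.
\]
By Remark \ref{haus}, $E_\tau$ contains $D_{r/4}$ and $D_0\cap\{|x'|=r\}$ if $\tau$ is small. Let $t$ decrease from $r/4$. A first contact of $D_t$ with $\partial E_\tau$ at some $t>0$ would contradict Proposition \ref{gmt} $(b)$. Thus $B\cap\Omega\subset E_\tau$, and the minimum value is $\delta(E_\tau)\ge0$.
\end{pf}

\begin{Theorem}\label{select}
Assume that all the Cheeger sets of $\Omega$ are nondegenerate. Then there are finitely many of them and \eqref{expansion} holds. If $u$ is a cluster point of $(u_p)$ and $0<t<\|u\|_\infty$, then $\{u>t\}$ minimizes $\kappa$ among Cheeger sets. In particular, if $\kappa$ has only one minimizer $C$, then $u_p\to\chi_C/|C|$.
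\end{Theorem}

\begin{pf}
The family of Cheeger sets is compact in $L^1$, and it is discrete by Definition \ref{nondeg} $(a)$, so it is finite. Let $u_n=u_{p_n}\to u\in\E(\Omega)$. There are $0=t_0<\dots<t_k$ and Cheeger sets $C^j$ such that $\{u>t\}=C^j$ for $t_{j-1}\le t<t_j$. Observe that $\sum_j(t_j-t_{j-1})|C^j|=1$. By Proposition \ref{upper}, all the assertions will follow from
\begin{equation}\label{lower}
\liminf_n\frac{\lambda_{p_n}-h}L\ge\sum_j(t_j-t_{j-1})\,|C^j|\,\kappa(C^j)\,.
\end{equation}

\medskip
{\sl Step 1. Splitting of the energy.}

Set $\theta_n=\log^+|\nabla u_n|/\log(1/\eps)$. We have $s^p\ge s-\eps+\eps s\log^+s$ for $s\ge0$, and $\int|\nabla u_n|^p\le\lambda_{p_n}+M\eps$ by Proposition \ref{comp}. Thus \eqref{coarea} gives
\begin{equation}\label{split}
\int_0^\infty\delta(\{u_n>t\})\,dt+L\int\theta_n|\nabla u_n|\le\lambda_{p_n}-h+M\eps\le ML\,.
\end{equation}

\medskip
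{\sl Step 2. Volume of the transition layers.}

Fix $j$ and $t_{j-1}<a<b<t_j$. Write $C=C^j$ and $S_n=\{a<u_n<b\}$. By \eqref{split} there are levels $a_n<a$ and $b_n>b$, in a fixed compact subset of $]t_{j-1},t_j[$, whose superlevel sets have deficit at most $ML$. Both sets converge to $C$, and $S_n\subset\{u_n>a_n\}\setminus\{u_n>b_n\}$. Let $W$ be a finite union of balls given by Proposition \ref{linear}. That proposition and Definition \ref{nondeg} $(a)$ imply
\[
|S_n|\le M\sqrt L\,,\qquad|S_n\cap W|\le ML\,.
\]

\medskip
{\sl Step 3. Passage to the limit.}

Let $\mu_n=|\nabla u_n|\chi_{S_n}dx$ and $0<\theta<1$. By Step 2,
\[
\mu_n(\{\theta_n<\theta/2\})\le M\eps^{-\theta/2}\sqrt L\to0\,,\qquad\mu_n(W\cap\{\theta_n<\theta\})\le M\eps^{-\theta}L\to0\,.
\]
Hence $\theta_n\ge\frac\theta2(1+\chi_W)$ outside a set whose $\mu_n$--measure tends to zero. Now $\mu_n$ is the variation measure of $\min\{(u_n-a)^+,b-a\}$, which converges to $(b-a)\chi_C$. By lower semicontinuity,
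\[
\liminf_n\int_{S_n}\theta_n|\nabla u_n|\ge\frac\theta2(b-a)\big(P(C)+P(C;W)\big)\,.
\]
The layers corresponding to different $j$ are disjoint, so we may add these inequalities. Let $\theta\to1$, $a\to t_{j-1}$ and $b\to t_j$, and let $W$ cover $\partial C\cap\partial\Omega$ up to a set of arbitrarily small measure. Then \eqref{split} yields \eqref{lower}.
\end{pf}

We now turn to convex domains. Minkowski combinations were used in \cite{CCN1,AC} to prove uniqueness of the Cheeger set. Here they serve as barriers.

\begin{Theorem}\label{convex}
The Cheeger set $C$ of any convex domain $\Omega$ satisfies Definition \ref{nondeg} $(a)$. Assume in addition that $\Omega$ is a polytope, or that it is of class $C^2$ with $\mathcal H^{N-1}(\{H_\Omega=h\})=0$. Then $C$ is nondegenerate and
\[
\lambda_p=h+\Big(h-\frac{P(C;\Omega)}{2|C|}+o(1)\Big)(p-1)\log\frac1{p-1}\,.
\]
\end{Theorem}

\begin{pf}
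For $\varrho>0$, let $\G(\varrho)$ be the Hausdorff closure of the family of smooth compact convex bodies with positive curvatures and $1/H\ge\varrho$. For such a body $1/H=\mathcal M(R):=(\operatorname{tr}R^{-1})^{-1}$, where $R$ is the Hessian of the support function at the unit normal $\xi$, restricted to $\xi^\perp$. The function $\mathcal M$ is increasing and concave on positive definite matrices. Hence, for smooth bodies $G\in\G(\varrho)$ and $G'\in\G(\varrho')$, the body $(1-t)G+tG'$ satisfies $1/H\ge(1-t)\varrho+t\varrho'$.

\medskip
{\sl Step 1. If $E\ne\emptyset$ is a local minimizer with potential $g\le\mu$, then the convex hull of $\overline E$ belongs to $\G(1/\mu)$.}

By Alexandrov's theorem, the support function of $\overline E$ is twice differentiable at a.e. $\xi\in S^{N-1}$. Its gradient at such a $\xi$ is a point $x\in\overline E$. Take $x$ as the origin and $\xi=e_N$. For every $\iota>0$, the second order expansion shows that near $x$ the set $E$ lies below the paraboloid $x_N=-\frac12(R+\iota I)^{-1}x'\cdot x'$. By Proposition \ref{gmt} $(b)$, $R$ is positive definite and $\mathcal M(R)\ge1/\mu$.

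Now average the support function over rotations, with a smooth weight concentrating at the identity. The averages are smooth support functions. The singular part of the Hessian of a convex function is nonnegative, so by Jensen's inequality they satisfy $\mathcal M\ge1/\mu$.

\medskip
{\sl Step 2. A strict barrier.}

Minimize $\delta(E)+\tau|E|$ among the sets $E\subset C$ with $|E|\ge|C|/2$. By uniqueness of the Cheeger set, the minimizers tend to $C$ as $\tau\to0$. For a small $\tau>0$ we thus obtain a local minimizer in the domain $C$ with potential $h-\tau$. Apply Step 1, contract the convex hull slightly about a point of $C$, and take a smooth approximation. This gives $\sigma>0$ and a smooth compact body $F\subset C$, with positive curvatures, such that $1/H_F\ge1/h+\sigma$.

\medskip
{\sl Step 3. Sliding.}

Let $E\supset F$ be a local minimizer in $\Omega$ with potential $g\ge\nu>0$. Let $G\subset\overline\Omega$ belong to $\G(\varrho)$, with $\varrho\le1/h$. We claim that if $0<s<1$ and
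\begin{equation}\label{slide}
(1-s)\varrho+s\Big(\frac1h+\sigma\Big)>\frac1\nu\,,
\end{equation}
then $E$ contains the interior of $(1-s)G+sF$.

Take smooth bodies $G_n\to G$ as in the definition of $\G(\varrho)$. For large $n$, the bodies $(1-t)G_n+tF$ with $s\le t\le1$ lie in $\Omega$ and have mean curvature less than $\nu$. For $t=1$ the body lies in $E$. As $t$ decreases, Proposition \ref{gmt} $(b)$ excludes a first contact with $\partial E$. Letting $n\to\infty$ proves the claim.

\medskip
{\sl Step 4. Quadratic growth.}

Let $E_\tau$ minimize $\delta(E)-\tau|E\triangle C|$ among the sets $E\subset\Omega$ with $|E\triangle C|\le|C|/2$. Again $E_\tau\to C$ as $\tau\to0$. So for small $\tau$ it is a local minimizer with potential between $h-\tau$ and $h+\tau$, and it contains $F$ by Remark \ref{haus}.

We apply Step 3 twice. First take $E=E_\tau$ and $G=\overline C\in\G(1/h)$. Then take $E=C$ and, as $G$, the convex hull of $\overline E_\tau$, which belongs to $\G(1/(h+\tau))$. In both cases \eqref{slide} holds with $s=M\tau$. We obtain
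\[
|E_\tau\cap C|\ge(1-s)^N|C|\,,\qquad|C|\ge(1-s)^N|E_\tau|\,.
\]
Hence $|E_\tau\triangle C|\le M_1\tau$, with $M_1$ independent of $\tau$. By minimality,
\[
\delta(E)\ge\tau|E\triangle C|-M_1\tau^2
\]
for every competitor $E$ and every small $\tau$. The choice $\tau=|E\triangle C|/(2M_1)$ gives Definition \ref{nondeg} $(a)$.

\medskip
{\sl Step 5. The contact set.}

If $\Omega$ is a polytope, $\overline C$ meets each facet in a convex set. Almost every contact point is interior to such a set, relative to the hyperplane of the facet. Near such a point $C=\Omega$ by convexity, and $H_\Omega=0$.

In the $C^2$ case, Proposition \ref{gmt} $(b)$ and the hypothesis give $H_\Omega<h$ a.e. on the contact set. Write $\Omega$ and $C$ locally as the subgraphs of $\psi$ and $\psi-w$, where $0\le w\in C^{1,1}$. At almost every zero $x_0'$ of $w$ we have both $H_\Omega<h$ and $w(x')=o(|x'-x_0'|^2)$.

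Fix such a point and a small $c>0$. If $y$ is close to $x_0'$, $w(y)>0$ and $r$ is small, then the positive maximum of $w-c|x'-y|^2$ on $\{|x'-y|\le r\}$ is attained on the boundary. Otherwise a graph with mean curvature less than $h$ would touch $\partial C$ from inside at a point of $\Omega$. If such points $y$ accumulated at $x_0'$, we would get $\max_{|x'-x_0'|\le r}w\ge cr^2$ for all small $r$, which is false. So $w=0$ near $x_0'$.

Thus $C$ is nondegenerate, and the expansion follows from Theorem \ref{select}.
\end{pf}

\begin{remark}\rm
Every analytic convex domain satisfies the additional hypothesis. Otherwise $H_\Omega\equiv h$, so $\Omega$ would be a ball. But on a ball $H_\Omega=\frac{N-1}Nh$.
\end{remark}

\section{Explicit planar examples}

Let $K$ be a convex polygon and $r=1/h(K)$. By \cite{KL}, the set $K^r$ of points of $K$ at distance more than $r$ from $\partial K$ has area $\pi r^2$, and the Cheeger set is $C=K^r+B_r$. Its free boundary consists of arcs of total length $2\pi r$. Hence
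\begin{equation}\label{poly}
|C|=2\pi r^2+rP(K^r)\,,\qquad\kappa(C)=\frac1r-\frac{\pi r}{|C|}\,.
\end{equation}

\begin{Example}\rm
For the unit square, $1/r=2+\sqrt\pi$ and $|C|=2\sqrt\pi\,r$. Theorem \ref{convex} gives
\[
\lambda_p=2+\sqrt\pi+\Big(2+\frac{\sqrt\pi}2+o(1)\Big)(p-1)\log\frac1{p-1}\,.
\]
\end{Example}

\begin{Example}\rm
Take two isosceles triangles $T_1,T_2$ with small but different apex angles, scaled so that $h(T_1)=h(T_2)=1$. Place them apex to apex on a common axis, and push them slightly into each other. Their union $\Omega$ is a star--shaped polygon. As in Step 1 of the proof of Theorem \ref{main}, its Cheeger sets are $C_1$, $C_2$ and $C_1\cup C_2$, where $C_i$ is the Cheeger set of $T_i$.

Each of these three sets $C$ is nondegenerate. Condition $(b)$ is local. For $(a)$, let $E_\tau$ minimize $\delta(E)-\tau|E\triangle C|$ in a small $L^1$--neighbourhood of $C$. By Remark \ref{haus}, for small $\tau$ it splits into separated pieces contained in the triangles. Theorem \ref{convex} then gives $c|E_\tau\triangle C|^2\le\delta(E_\tau)\le\tau|E_\tau\triangle C|$, and we conclude as in Step 4 of its proof.

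By \eqref{poly},
\[
|C_i|=2\pi+\sqrt\pi\,\frac{P(T_i)}{\sqrt{|T_i|}}\,,\qquad\kappa(C_i)=1-\frac\pi{|C_i|}\,.
\]
If $T_1$ has the larger apex angle, then $|C_1|<|C_2|$, and so $\kappa(C_1)<\kappa(C_1\cup C_2)<\kappa(C_2)$. By Theorem \ref{select} the whole family $(u_p)$ converges to $\chi_{C_1}/|C_1|$. In this domain the $p$--Laplacian selects the Cheeger set of least area.
\end{Example}

\end{document}
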